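\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Addition and divisibility in large subrings of the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B25, 11U05, 03C10, 03C45, 11N32}
\keywords{Decidability, Divisibility, Large subrings of $\Q$, Linear equations in primes}

\begin{document}

\begin{abstract}
We prove that if a recursive set $S$ of primes contains almost all the primes of some arithmetic progression, then the first-order theory of $(\Z[1/S],+,<,\mid,0,1)$ is decidable. No unproved hypothesis is used. Relative to $S$, the same holds for almost every $S$. By contrast, for finite nonempty $S$ even the existential theory is undecidable, by work of Cerda-Romero and Mart\'inez-Ranero.
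\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of J.~Robinson \cite{Rob} says that addition and divisibility suffice to define multiplication of integers. Indeed, $x^2+x$ is the only least common multiple $y$ of $x$ and $x+1$ for which $y+2x+2$ is a least common multiple of $x+1$ and $x+2$. So $\Th(\Z,+,\mid,0,1)$ is undecidable, although its existential part is decidable, as Bel'tyukov \cite{Bel} and Lipshitz \cite{Lip} showed. The survey \cite{Bes} describes many related results.

The subrings of $\Q$ are the rings $\Z[1/S]$, where $S$ is a set of primes. Those with $S$ infinite, the \emph{large} subrings, are a standard setting for Hilbert's tenth problem (see e.g.\ \cite{Poo,Mil}). For addition and divisibility the two ends of this family are understood. If $S$ is finite and nonempty, Cerda-Romero and Mart\'inez-Ranero \cite{CM} proved that already the positive existential theory is undecidable; see \cite{MR} for rings of $S$-integers in number fields. If $S$ is cofinite, divisibility is a finite conjunction of inequalities between valuations, and the methods for linear problems in valued fields apply \cite{Wei}.

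These results leave open the rings in between, where $S$ and its complement are both infinite. As far as we know, decidability was not established for any such ring, even for existential sentences. This is the problem we address.

Our method comes from Kaplan and Shelah \cite{KS}. Assuming Dickson's conjecture, they showed that the only constraints on the primality of finitely many linear forms in one variable are finitely many congruences. They put these constraints into the language, eliminated quantifiers, and deduced that $(\Z,+,0,1)$ with a predicate for the primes and their negatives is decidable. Bhardwaj and Tran \cite{BT} carried out the same plan unconditionally for squarefree numbers.

We apply this idea to the entire factorization of linear forms. In a large subring the variable has a denominator, which acts as a second variable. This allows us to replace Dickson's conjecture by the following theorem, a device we take from Harpaz, Skorobogatov and Wittenberg \cite{HSW}.

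\begin{fact}[Green, Tao and Ziegler \cite{GT1,GT2,GTZ}]\label{fact:gtz}
Let $\psi_0,\dots,\psi_k$ be affine forms on $\Z^2$ with integer coefficients and pairwise non-proportional linear parts. Let $K\subseteq\mathbb R^2$ be a nonempty open convex cone on which all the linear parts are positive. Suppose that no prime divides $\prod_i\psi_i(n)$ for all $n\in\Z^2$. Then there is $c>0$ such that, for all large $N$, at least $cN^2/(\log N)^{k+1}$ integer points $n\in K\cap[-N,N]^2$ make every $\psi_i(n)$ prime.
\end{fact}

Say that $S$ contains \emph{almost all} primes of a reduced residue class if it omits only $o(x/\log x)$ of those below $x$. Write $T_S=\Th(\Z[1/S],+,<,\mid,0,1)$, where $\mid$ is divisibility in $\Z[1/S]$. We prove the following.

\begin{thm}\label{thm:main}
Suppose that $S$ contains almost all primes of some reduced residue class. Then $T_S$ is Turing equivalent to $S$, and multiplication is not definable in $(\Z[1/S],+,<,\mid,0,1)$. In particular $T_S$ is decidable when $S$ is recursive.

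The same conclusions hold for all $S$ outside a set which is null and meagre, and for suitable infinite recursive sets $S$ of arbitrarily slow recursive growth.
\end{thm}

The theorem covers every $S$ of density one. It also completes the picture for sets defined by congruence conditions: for these, the theory is decidable exactly when $S$ is infinite (Corollary \ref{cor:dichotomy}). We do not classify all $S$. In particular we do not know whether some infinite recursive $S$ has an undecidable theory.

The prime elements of $\Z[1/S]$ are definable from divisibility, so for these rings we obtain an unconditional form of the decidability theorem of \cite{KS}. The order does no harm here, whereas $(\Z,+,<)$ with the primes is undecidable \cite{BJW,Nie}.

The point of the proof is that one can prescribe which primes outside $S$ divide $x-c_1,\dots,x-c_k$, subject only to local conditions and one reciprocity law (Lemma \ref{lem:rich}). A quantifier can then be eliminated one place at a time, and the results combined in the manner of Feferman and Vaught \cite{FV}. Van den Dries \cite{vdD} used a local-global principle in a similar way for the ring of all algebraic integers.

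\section{Quantifier elimination}

We work in $\Q$, with $x\mid y$ meaning $y\in x\Z[1/S]$. The subring itself is defined by $1\mid x$. A \emph{place} is a prime or $\infty$, and $|\cdot|_w$ is the absolute value at the place $w$. A rational $y$ is a \emph{unit at} $p$ if $v_p(y)=0$.

We begin with the number theory. Fix $m\ge1$ and a subgroup $H\le(\Z/m\Z)^\times$ such that
\begin{equation}\label{eq:H}
\text{every prime of $S$ not dividing $m$ has its class in $H$.}
\end{equation}
Let $G=(\Z/m\Z)^\times/H$. Write $[y]\in G$ for the class of a rational $y$ which is a unit at the primes dividing $m$. Define homomorphisms $\rho_w:\Q^\times\to G$ by
\[
\rho_\infty(y)=[\sgn y],\qquad \rho_p(y)=[p]^{v_p(y)}\ \ (p\nmid m),\qquad \rho_p(y)=[\sigma_p(y)]^{-1}\ \ (p\mid m).
\]
Here, if $p^e$ exactly divides $m$, then $\sigma_p(y)$ is congruent to $yp^{-v_p(y)}$ modulo $p^e$ and to $p^{-v_p(y)}$ modulo $m/p^e$. Each $\rho_w$ is locally constant for $|\cdot|_w$. Let $\Omega$ consist of $\infty$, the primes dividing $m$, and the primes outside $S$. By \eqref{eq:H}, $\rho_w$ is trivial for $w\notin\Omega$.

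\begin{rem}\label{rem:product}
For every $y\in\Q^\times$ we have $\prod_w\rho_w(y)=1$.
\end{rem}
\begin{proof}
The number $y\prod_{p\mid m}p^{-v_p(y)}$ is congruent to $\prod_{p\mid m}\sigma_p(y)$ modulo $m$. It is also equal to $\sgn(y)\prod_{p\nmid m}p^{v_p(y)}$. Compare the classes in $G$.
\end{proof}

This is a real constraint. For example, if $S$ is the set of primes congruent to $1$ modulo $4$, then a unit of $\Z[1/S]$ is positive iff it is congruent to $1$ modulo $4$.

A \emph{pattern} consists of the following data:
\begin{itemize}
\item distinct rationals $c_1,\dots,c_k$, with $k\geq1$, and a rational $\varepsilon>0$;
\item a finite set $F$ of places containing $\infty$, the primes dividing $m$, the primes $p\le k$, and every prime at which some $c_i$ is not integral or some $c_i-c_j$ ($i\ne j$) is not a unit;
\item a number $a_w\in\Q\setminus\{c_1,\dots,c_k\}$ for each $w\in F$.
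\end{itemize}
A \emph{solution} is a number $a\in\Q\setminus\{c_1,\dots,c_k\}$ such that $|a-a_w|_w<\varepsilon$ for all $w\in F$, and every $a-c_i$ is a unit at all primes outside $F\cup S$. For small $\varepsilon$, Remark \ref{rem:product} shows that a solution can exist only if
\begin{equation}\tag{$\star$}
\prod_{w\in F}\rho_w(a_w-c_i)=1\quad\text{for }i=1,\dots,k.
\end{equation}
Call $S$ \emph{rich} if, for some $m$ and $H$ satisfying \eqref{eq:H}, every pattern satisfying $(\star)$ has a solution. Richness plays the role that Dickson's conjecture plays in \cite{KS}.

Besides Fact \ref{fact:gtz} we need the standard sieve bound \cite[Chapter 2]{HR}. Let $A_j,B_j$ ($1\le j\le k$) be integers with
\[
\Delta=\Big|\prod_jA_j\prod_{j<l}(A_jB_l-A_lB_j)\Big|\ne0 .
\]
Then an interval of length $X\ge2$ contains $O_k\big((\Delta/\phi(\Delta))^kX/(\log X)^k\big)$ integers $t$ for which all $A_jt+B_j$ are prime.

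\begin{lem}\label{lem:rich}
If $S$ contains almost all primes of some reduced residue class, then $S$ is rich.
\end{lem}
\begin{proof}
Let the class be $\alpha$ modulo $m_0$. Let $H_0\le(\Z/m_0\Z)^\times$ be generated by the classes which contain infinitely many primes of $S$. Only finitely many primes of $S$ fail to have their class in $H_0$. Take a multiple $m$ of $m_0$ divisible by all of them, and let $H$ be the preimage of $H_0$ in $(\Z/m\Z)^\times$. Then \eqref{eq:H} holds.

The classes modulo $m$ which contain infinitely many primes of $S$ generate $H$. Indeed, their images generate $H_0$, and they include all the lifts of $\alpha$, whose quotients form the kernel of reduction. So every element of $H$ is represented by a squarefree product of arbitrarily large primes of $S$. From now on $\alpha\in H$ denotes one of the lifts.

Fix a pattern satisfying $(\star)$. Put $d_0=1$ and $\eta_0=1$. For $1\le i\le k$ put
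\[
d_i=\sgn(a_\infty-c_i)\prod_{p\in F}p^{v_p(a_p-c_i)},
\]
and let $\eta_i\in(\Z/m\Z)^\times$ be congruent to $(a_p-c_i)/d_i$ modulo $p^e$ whenever $p^e$ exactly divides $m$.

We check that $\eta_i\in H$. By weak approximation choose $y\in\Q^\times$ very close to $a_w-c_i$ at every $w\in F$. Then $y/d_i$ is positive, is a unit at the primes of $F$, and is congruent to $\eta_i$ modulo $m$. By Remark \ref{rem:product} and $(\star)$,
\[
[y/d_i]=\prod_{p\notin F}\rho_p(y)=\prod_{w\in F}\rho_w(y)^{-1}=1.
\]
We can therefore choose pairwise coprime squarefree products $\ell_0,\dots,\ell_k$ of primes from $S\setminus F$ with $\ell_i\alpha\equiv\eta_i\pmod m$.

We now force $\ell_i$ to divide the $i$-th form by passing to a subprogression, as in the proof of \cite[Lemma 2.3]{KS}. Let $L_0(r,s)=s$ and $L_i(r,s)=r-c_is$ for $i\ge1$. Let $P$ consist of the primes in $F$ and the primes dividing some $\ell_i$. For $p\in P$ define
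\[
z_p=\begin{cases}(a_p,1)&\text{if }p\in F,\\ (1,p)&\text{if }p\mid\ell_0,\\ (c_i+p,1)&\text{if }p\mid\ell_i,\ i\ge1.\end{cases}
\]
Then $L_i(z_p)/(d_i\ell_i)$ is a unit at $p$ for all $i$ and all $p\in P$. Take $\nu$ large, let $D=\prod_{p\in P}p^\nu$, and choose $z\in\Z[1/P]^2$ congruent to $z_p$ modulo $p^\nu$ for every $p\in P$. Set
\[
\psi_i(n)=\frac{L_i(z+Dn)}{d_i\ell_i}\qquad(n\in\Z^2,\ 0\le i\le k).
\]
Every value of $\psi_i$ is a unit at the primes in $P$ and is integral at the others. So $\psi_i$ has integer coefficients. Its values are congruent to $\eta_i/\ell_i\equiv\alpha$ modulo $m$.

These forms satisfy the hypotheses of Fact \ref{fact:gtz}. Their linear parts are pairwise non-proportional, and no prime of $P$ divides any value. If $p\notin P$ then $p>k$, and $z+Dn$ runs through all pairs modulo $p$. We can make it congruent to $(r,1)$ with $r$ different from every $c_i$ modulo $p$, and then $p$ divides no $\psi_i(n)$. Finally, take $\delta>0$ with $2\delta$ smaller than $\varepsilon$ and than every $|a_\infty-c_i|$. All the linear parts are positive on
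\[
K=\{(X,Y):Y>0,\ |X/Y-a_\infty|<\delta\}.
\]
So at least $cN^2/(\log N)^{k+1}$ points of $K\cap[-N,N]^2$ make every $\psi_i$ prime.

For most of these points all the prime values lie in $S$. To see this, fix $i$ and a prime $p$. The integer points of $[-N,N]^2$ with $\psi_i(n)=p$ are parametrized by an integer $t$ in an interval of length $O(N)$. Along this line the other $k$ forms become $A_jt+B_j$, with $A_j\ne0$ independent of $p$. Since the $L_j$ are homogeneous and the line is parallel to $\ker L_i$, each $A_jB_l-A_lB_j$ is a fixed nonzero multiple of the value of $L_i$, hence of $p$. So $\Delta/\phi(\Delta)$ is bounded independently of $p$, and $O(N/(\log N)^k)$ points of the line make the other forms prime. Only $o(N/\log N)$ primes of size $O(N)$ are congruent to $\alpha$ and lie outside $S$. Together they account for $o(N^2/(\log N)^{k+1})$ points.

Thus infinitely many $n=(X,Y)\in K\cap\Z^2$ make every $\psi_i(n)$ a prime of $S$. Along these points $Y$ tends to infinity, and so does each $\psi_i(n)$. Write $(r,s)=z+Dn$ and $a=r/s$. If $\nu$ and then $Y$ are large, we have $|a-a_w|_w<\varepsilon$ for all $w\in F$. Moreover
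\begin{equation}\label{eq:shape}
a-c_i=\frac{d_i\,\ell_i\,\psi_i(n)}{\ell_0\,\psi_0(n)}\qquad(1\le i\le k),
\end{equation}
so $a$ is a solution.
\end{proof}

\begin{lem}\label{lem:generic}
The sets of primes which are not rich form a meagre set, which is null for the coin-tossing measure. For every nondecreasing unbounded recursive function $g:\mathbb N\to\mathbb N$, there is an infinite recursive rich set $S$ with $|S\cap[1,x]|\le g(x)$ for all $x$.
\end{lem}
\begin{proof}
Take $m=1$, so that $(\star)$ is vacuous. Run the previous proof for the set of all primes, with every $\ell_i=1$. By \eqref{eq:shape}, for each pattern and each bound $B$ there is a set $W$ of $k+1$ primes greater than $B$ such that the pattern has a solution for every $S\supseteq W$. In particular each pattern has infinitely many pairwise disjoint such sets $W$. The sets $S$ containing one of them form a dense open set of measure one. There are countably many patterns, which gives the first assertion.

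For the second, list the patterns recursively. At step $j$ choose $B_j$ larger than all earlier bounds and all primes used so far, with $g(B_j)$ at least $k+1$ plus the number of those primes. Search for a set $W$ above $B_j$ and a corresponding solution of the $j$-th pattern, and put $W$ into $S$. The bounds increase, so $S$ is recursive.
\end{proof}

We turn to the language. A \emph{term} is an affine form with rational coefficients. A \emph{local formula} is a Boolean combination of the following conditions, evaluated at a place $w$ and a tuple of rationals:
\begin{enumerate}
\item $t=0$;
\item $w=\infty$ and $t>0$;
\item $w$ is a prime, $s,t\ne0$, and $v_w(s)+n\le v_w(t)$;
\item $w$ is a prime, $t\ne0$, and $v_w(t)\equiv j\pmod n$;
\item $w=q$, $t\ne0$, and $tq^{-v_q(t)}\equiv u\pmod{q^e}$;
\item $w$ is a prime not dividing $m$, and $[w]=g$.
\end{enumerate}
Here $s,t$ are terms, while the integers $n,j,u,e$, the prime $q$ and the class $g\in G$ are constants. We say that (5) \emph{names} $q$. Note that ``$w=q$'' and ``$t\ne0$ and $\rho_w(t)=g$'' are expressed by local formulas. So is ``$w$ is a prime outside $S$'', for $w\in\Omega$.

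Given a local formula $\varphi(x,\bar y)$, a list of \emph{centres} is a nonempty list of terms $c_1(\bar y),\dots,c_k(\bar y)$ such that every term of $\varphi$ involving $x$ has the form $\lambda(x-c_i)$ with $\lambda\in\Q^\times$. For fixed $w$ and $\bar y$, the truth value of $\varphi$ is locally constant in $x$ away from the centres. The next lemma is a variant of the test point method of \cite{Wei}, made uniform in the place.

\begin{lem}\label{lem:local}
From $\varphi(x,\bar y)$ and a list of centres one can compute a local formula $\varphi'(\bar y)$ with the following property. For all $w$ and $\bar b$, the formula $\varphi'(\bar b)$ holds at $w$ iff $\varphi(a,\bar b)$ holds at $w$ for some rational $a\notin\{c_1(\bar b),\dots,c_k(\bar b)\}$.
\end{lem}
\begin{proof}
Let $\Sigma$ consist of $\infty$, the primes $p\le k$, the primes named in $\varphi$, and the primes at which some coefficient $\lambda$ is not a unit. It suffices to find one formula for each $w\in\Sigma$ and one for all $w\notin\Sigma$. Let $\mathcal T$ consist of the term $1$, the differences $c_i-c_j$, and the terms of $\varphi$ not involving $x$.

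\emph{Case 1: $w=\infty$.} Only the position of $x$ relative to the centres matters. So it is enough to test those of the points $c_i\pm1$ and $(c_i+c_j)/2$ which are not centres.

\emph{Case 2: $w=p\notin\Sigma$.} Write $v=v_p$. The formula depends on $x$ only through the numbers $v(x-c_j)$. As $x$ ranges over the non-centres, these form exactly the vectors
\[
\big(\min\{\gamma,v(c_i-c_j)\}\big)_{j\le k},\qquad i\le k,\ \gamma\in\Z.
\]
In one direction, given $x$, choose $i$ maximizing $\gamma=v(x-c_i)$. In the other, take $x=c_i+p^\gamma u$, where $u$ is a unit at $p$ avoiding at most $k-1$ residue classes. This is possible because $p>k$.

For each $i$ we are left with a condition on $\gamma$. It is a Boolean combination of local formulas in $\bar y$, congruences on $\gamma$, and comparisons of $\gamma$ with numbers $v(t)+n$ for $t\in\mathcal T$. If it has a solution, it has one of the form $v(t)+n$ with $t\in\mathcal T$ nonzero and $|n|$ below a computable bound. Substituting these values gives a local formula independent of $p$.

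\emph{Case 3: $w=q$ is a prime in $\Sigma$.} Write $v=v_q$. Let $e\ge1$ bound the exponents in conditions (5), and let $n_0\geq1$ be a common multiple of the moduli in conditions (4). Let $B\ge e$ bound the absolute values of the offsets in conditions (3), once the valuations of the coefficients $\lambda$ have been absorbed into them. The truth value of $\varphi$ does not change if each $x-c_j$ is multiplied by an element of $U=1+q^e\Z_{(q)}$.

Let $a$ be a non-centre satisfying $\varphi$. Choose $i$ maximizing $\gamma=v(a-c_i)$ and write $a=c_i+z$. Suppose that $|\gamma-v(t)|>B+n_0$ for all nonzero $t\in\mathcal T$. Multiply $z$ by $q^{\pm n_0}$ so as to move $\gamma$ towards the nearest $v(t)$. Up to a factor in $U$, each $a-c_j$ equals $z$ or $c_i-c_j$, and the same alternative holds before and after the change. No atomic condition changes its truth value, and $i$ is still maximizing.

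Repeating this, we may assume that $|\gamma-v(t)|\le B+n_0$ for some nonzero $t\in\mathcal T$. Then $z\in q^su\,t\,U$ for some integers $s,u$ with $|s|\le B+n_0$ and $0<u<q^e$. Since $v(a-c_j)\le\gamma$ for all $j$, replacing $z$ by $q^sut$ multiplies each $a-c_j$ by an element of $U$. So it is enough to test those of the finitely many terms $c_i+q^sut$ which are not centres.
\end{proof}

A \emph{local function} $h_w(\bar x)$ takes values in a finite set and is given by one local formula for each value. A \emph{weight} is a local function with values in a finite commutative monoid such that, for each $\bar a$, we have $h_w(\bar a)=1$ for all but finitely many $w\in\Omega$.

Let $L^*$ be the language with the terms above, equality, and a predicate for
\[
\prod_{w\in\Omega}h_w(\bar x)=\mu
\]
for each weight $h$ and each element $\mu$ of its monoid. Substituting terms into a weight gives a weight.

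Divisibility is quantifier-free in $L^*$. Use the multiplicative monoid $\{0,1\}$, and let $h_w(x,y)=0$ iff $w$ is a prime outside $S$, $x,y\neq0$ and $v_w(x)>v_w(y)$. Then $x\mid y$ iff either $y=0$, or $x\ne0$ and $\prod_wh_w(x,y)=1$. The order is expressed by a weight which is $1$ at every prime.

Let $G_\infty$ be the set of classes $g\in G$ containing infinitely many primes of $\Omega$. Let $\Omega_0$ be the finite set consisting of $\infty$, the primes dividing $m$, and the other primes of $\Omega$ whose class is not in $G_\infty$. Our algorithms may use $m$, $H$, $G_\infty$, $\Omega_0$ and $S\cap\Omega_0$, which are finite data.

\begin{rem}\label{rem:ordinary}
Given a local function $h$ and a tuple $\bar a$, call $p\in\Omega\setminus\Omega_0$ \emph{ordinary} if $p$ is not named in $h$ and each term of $h$ takes at $\bar a$ a value which is zero or a unit at $p$. All but finitely many places of $\Omega$ are ordinary. At an ordinary $p$, the value $h_p(\bar a)$ can be computed from $[p]$ and the set of terms vanishing at $\bar a$.

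If $h$ is a weight, then $h_p(\bar a)=1$ at every ordinary $p$, because infinitely many ordinary primes share the class $[p]$.
\end{rem}

\begin{lem}\label{lem:qe}
If $S$ is rich, then $\Q$ has effective quantifier elimination in $L^*$.
\end{lem}
\begin{proof}
Let $\theta(x,\bar y)$ be quantifier-free. Let $c_1,\dots,c_k$ be centres for all its terms, including those inside weights. The cases $x=c_i$ are handled by substitution. For other $x$, every equation involving $x$ is false.

Combine the weights of $\theta$ into one, with values in the product $M_0$ of their monoids. Adjoin the $k$ weights $\rho_w(x-c_i)$, each defined to be $1$ when $x=c_i$. This gives a weight $h$ with values in $M=M_0\times G^k$. By Remark \ref{rem:product}, the last $k$ coordinates of $\prod_wh_w$ are always $1$. Splitting $\theta$ into cases, we need only eliminate the quantifier from
\begin{equation}\label{eq:exists}
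\exists x\Big(\bigwedge_ix\ne c_i(\bar y)\ \wedge\prod_{w\in\Omega}h_w(x,\bar y)=\mu\Big),\qquad \mu=(\mu_0,1,\dots,1).
\end{equation}
Let $X_w(\bar b)\subseteq M$ be the set of values $h_w(a,\bar b)$ as $a$ ranges over the non-centres. By Lemma \ref{lem:local}, $X$ is a local function, and we can compute it.

\begin{claim}\label{claim:lg}
The formula \eqref{eq:exists} holds at $\bar b$ iff there are $\mu_w\in X_w(\bar b)$ for $w\in\Omega$, all but finitely many equal to $1$, whose product is $\mu$.
\end{claim}
\begin{proof}
The forward direction is immediate. For the converse, take a finite set $F$ of places, large enough to form a pattern with the distinct values among the $c_i(\bar b)$, and containing:
\begin{itemize}
\item $\Omega_0$, the primes named in $h$, and every $w$ with $\mu_w\ne1$;
\item every prime at which a coefficient $\lambda$ of $h$, or the nonzero value at $\bar b$ of a term of $h$ not involving $x$, fails to be a unit.
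\end{itemize}
For $w\in F\cap\Omega$ choose a non-centre $a_w$ with $h_w(a_w,\bar b)=\mu_w$. For $w\in F\setminus\Omega$ choose any non-centre $a_w$, recalling that $\rho_w$ is trivial there.

The last $k$ coordinates of the equation $\prod_w\mu_w=\mu$ say exactly that $(\star)$ holds. By richness the pattern has a solution $a$ for any $\varepsilon$. If $\varepsilon$ is small, local constancy gives $h_w(a,\bar b)=\mu_w$ for all $w\in F\cap\Omega$.

Any $p\in\Omega\setminus F$ lies outside $S$, so every $a-c_i(\bar b)$ is a unit at $p$. Hence $p$ is ordinary for $h$ at $(a,\bar b)$, and $h_p(a,\bar b)=1=\mu_p$ by Remark \ref{rem:ordinary}. So $a$ witnesses \eqref{eq:exists}.
\end{proof}

\begin{claim}
The condition in Claim \ref{claim:lg} is expressed by a quantifier-free $L^*$-formula, which can be computed.
\end{claim}
\begin{proof}
Split into finitely many cases according to which terms of $X$ vanish at $\bar y$, and fix one case. By Remark \ref{rem:ordinary}, at the ordinary primes of class $g\in G_\infty$ the value of $X$ is a computable set $E_g\subseteq M$. If some $\bar b$ belongs to this case then $1\in E_g$, since for a fixed non-centre $a$ we have $h_p(a,\bar b)=1$ for almost all $p\in\Omega$.

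Let $E$ be the submonoid of $M$ generated by the sets $E_g$. The sets $EY$, for $Y\subseteq M$, form a finite commutative monoid under setwise multiplication, with identity $E$. Define a local function with values in this monoid by
\[
h'_w(\bar y)=\begin{cases}E\,X_w(\bar y)&\text{if $\bar y$ belongs to the case,}\\ E&\text{otherwise.}\end{cases}
\]
It is a weight, because $EE_g=E$ when $1\in E_g$.

Let $\bar b$ belong to the case. Each class in $G_\infty$ contains infinitely many ordinary primes, so the products obtainable from the ordinary places are exactly the elements of $E$. The products obtainable from all places therefore form the set
\[
E\prod_{w\text{ not ordinary}}X_w(\bar b)=\prod_{w\in\Omega}h'_w(\bar b).
\]
The condition says that $\mu$ belongs to this set. That is a finite disjunction of predicates of $L^*$.
\end{proof}

The two claims eliminate the quantifier from \eqref{eq:exists}.
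\end{proof}

\section{Decidability and classification}

Decidability now reduces to evaluating finite products.

\begin{cor}\label{cor:dec}
If $S$ is rich, then $T_S$ is Turing equivalent to $S$.
\end{cor}
\begin{proof}
A prime $p$ belongs to $S$ iff $p\mid1$, so $T_S$ computes $S$.

Conversely, relativize a given sentence to the set defined by $1\mid x$, translate it into $L^*$, and apply Lemma \ref{lem:qe}. It remains to evaluate products $\prod_wh_w(\bar a)$ at explicit rational tuples. By Remark \ref{rem:ordinary} only the places which are not ordinary contribute. They lie among $\Omega_0$, the named primes, and the prime factors of finitely many explicit nonzero rationals. The oracle $S$ tells us which of these belong to $\Omega$.
\end{proof}

Say that $S$ is \emph{defined by congruence conditions} if, up to finitely many primes, it consists of the primes in a union of residue classes to some modulus.

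\begin{cor}\label{cor:dichotomy}
Let $S$ be defined by congruence conditions. Then $\Th(\Z[1/S],+,\mid,0,1)$ is decidable iff $S$ is infinite.
\end{cor}
\begin{proof}
The set $S$ is recursive. If it is infinite, it contains all but finitely many primes of some reduced class, so Lemma \ref{lem:rich} and Corollary \ref{cor:dec} apply. If it is finite, the theory is undecidable by \cite{Rob} when $S=\emptyset$ and by \cite{CM} otherwise.
\end{proof}

Next we show that Robinson's theorem fails in these rings, whatever the complexity of $S$.

\begin{thm}\label{thm:mult}
If $S$ is rich, then multiplication is not definable in $(\Z[1/S],+,<,\mid,0,1)$, even with parameters.
\end{thm}
\begin{proof}
Every element is definable from $1$ and $+$, so parameters can be ignored. If multiplication were definable, the theory of the ring $\Z[1/S]$ would be recursive in $S$, by Corollary \ref{cor:dec}.

This ring interprets its fraction field $\Q$, with $\Z[1/S]$ as a definable subset. The integers are definable in $\Q$ by \cite{Rob}, and $S$ is then the set of primes $p$ with $1/p\in\Z[1/S]$. So $\Th(\Z,+,\cdot,S)$ would be recursive in $S$. This is impossible, since that theory computes the Turing jump of $S$.
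\end{proof}

Theorem \ref{thm:main} follows from Lemmas \ref{lem:rich} and \ref{lem:generic}, Corollary \ref{cor:dec} and Theorem \ref{thm:mult}.

We end with the position of $T_S$ in classification theory. The theory studied in \cite{KS} is supersimple, under Dickson's conjecture, and has the $n$-independence property for all $n$. With divisibility in the language only the second feature survives.

\begin{prop}
If infinitely many primes lie outside $S$, then $\Th(\Z[1/S],+,\mid,0,1)$ has the strict order property, and the $n$-independence property for every $n\geq1$.
\end{prop}
\begin{proof}
The powers of a prime outside $S$ form an infinite chain under divisibility, which gives the strict order property.

Let $\varphi(x,y_1,\dots,y_n)$ say that $x$ and $y_1+\dots+y_n$ have a common divisor which is not a unit. Fix $l$, and choose distinct primes $p_\sigma>n$ outside $S$, indexed by $\sigma\in\{1,\dots,l\}^n$. By the Chinese remainder theorem there are integers $b_{i,j}$ which are congruent to $0$ modulo $p_\sigma$ when $\sigma_i=j$, and to $1$ otherwise. Then $p_\sigma$ divides $b_{1,\tau_1}+\dots+b_{n,\tau_n}$ iff $\sigma=\tau$.

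For $A\subseteq\{1,\dots,l\}^n$ put $a_A=\prod_{\sigma\in A}p_\sigma$. The formula $\varphi(a_A,b_{1,\tau_1},\dots,b_{n,\tau_n})$ holds iff $\tau\in A$. Since $l$ was arbitrary, $\varphi$ has the $n$-independence property.
\end{proof}

\begin{thebibliography}{HSW14}

\bibitem[BJW93]{BJW} P. T. Bateman, C. G. Jockusch and A. R. Woods, Decidability and undecidability of theories with a predicate for the primes, \emph{J. Symb. Log.} 58 (1993), 672--687.

\bibitem[Bel76]{Bel} A. P. Bel'tyukov, Decidability of the universal theory of natural numbers with addition and divisibility, \emph{Zap. Nauchn. Sem. LOMI} 60 (1976), 15--28.

\bibitem[B\`es01]{Bes} A. B\`es, A survey of arithmetical definability, \emph{Bull. Belg. Math. Soc. Simon Stevin}, suppl. (2001), 1--54.

\bibitem[BT21]{BT} N. Bhardwaj and C.-M. Tran, The additive groups of $\Z$ and $\Q$ with predicates for being square-free, \emph{J. Symb. Log.} 86 (2021), 1324--1349.

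\bibitem[CM17]{CM} L. Cerda-Romero and C. Mart\'inez-Ranero, The Diophantine problem for addition and divisibility over subrings of the rational numbers, \emph{J. Symb. Log.} 82 (2017), 1140--1149.

\bibitem[vdD88]{vdD} L. van den Dries, Elimination theory for the ring of algebraic integers, \emph{J. Reine Angew. Math.} 388 (1988), 189--205.

\bibitem[FV59]{FV} S. Feferman and R. L. Vaught, The first order properties of products of algebraic systems, \emph{Fund. Math.} 47 (1959), 57--103.

\bibitem[GT10]{GT1} B. Green and T. Tao, Linear equations in primes, \emph{Ann. of Math.} 171 (2010), 1753--1850.

\bibitem[GT12]{GT2} B. Green and T. Tao, The M\"obius function is strongly orthogonal to nilsequences, \emph{Ann. of Math.} 175 (2012), 541--566.

\bibitem[GTZ12]{GTZ} B. Green, T. Tao and T. Ziegler, An inverse theorem for the Gowers $U^{s+1}[N]$-norm, \emph{Ann. of Math.} 176 (2012), 1231--1372.

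\bibitem[HR74]{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem[HSW14]{HSW} Y. Harpaz, A. N. Skorobogatov and O. Wittenberg, The Hardy--Littlewood conjecture and rational points, \emph{Compos. Math.} 150 (2014), 2095--2111.

\bibitem[KS17]{KS} I. Kaplan and S. Shelah, Decidability and classification of the theory of integers with primes, \emph{J. Symb. Log.} 82 (2017), 1041--1050.

\bibitem[Lip78]{Lip} L. Lipshitz, The Diophantine problem for addition and divisibility, \emph{Trans. Amer. Math. Soc.} 235 (1978), 271--283.

\bibitem[Mar26]{MR} C. Mart\'inez-Ranero, Diophantine definability from addition and divisibility over rings of $S$-integers, arXiv:2611.05687 (2026).

\bibitem[Mil16]{Mil} R. Miller, Baire category theory and Hilbert's tenth problem inside $\Q$, in \emph{Pursuit of the Universal}, Lecture Notes in Comput. Sci. 9709, Springer, 2016, 343--352.

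\bibitem[Nie26]{Nie} J. Nieuwveld, On Presburger arithmetic expanded with prime numbers, arXiv:2611.32977 (2026).

\bibitem[Poo03]{Poo} B. Poonen, Hilbert's tenth problem and Mazur's conjecture for large subrings of $\Q$, \emph{J. Amer. Math. Soc.} 16 (2003), 981--990.

\bibitem[Rob49]{Rob} J. Robinson, Definability and decision problems in arithmetic, \emph{J. Symb. Log.} 14 (1949), 98--114.

\bibitem[Wei88]{Wei} V. Weispfenning, The complexity of linear problems in fields, \emph{J. Symbolic Comput.} 5 (1988), 3--27.

\end{thebibliography}

\end{document}
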